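\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Le}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

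\begin{document}

\title[Sparse random subsets of finite structures]{Dimension, measure and a zero-one law for sparse random subsets of finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand finite fields, and more generally the members of any asymptotic class, by a random set whose density is a negative power of the size of the structure. For irrational exponents, and for densities slightly above a rational power, we prove a zero-one law. We show that every set definable in the expansion has a uniformly definable dimension and measure which give its cardinality, and that the limit theories are simple. For prime fields our condition on the density is sharp. The Shelah--Spencer law and pseudofinite $H$-structures arise as special cases.
\end{abstract}

\maketitle

\section{Introduction}

A class of finite structures is \emph{asymptotic} if every definable set in a member $M$ has about $\mu|M|^{d/N}$ elements. Here $N$ is fixed, and each formula gives only finitely many pairs $(d,\mu)$, which depend definably on its parameters. Finite fields have this property by a theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}. The general notion is due to Macpherson and Steinhorn \cite{MS} and Elwes \cite{El}. Other examples are pure sets, vector spaces over a fixed finite field, cyclic groups of prime order, and finite simple groups of a fixed Lie type \cite{Ry}. In a \emph{multidimensional asymptotic class} \cite{AMSW}, the finitely many approximate sizes may be arbitrary functions of $M$.

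This paper is about what happens to such estimates when a predicate $H$ is added. Two extreme cases have been studied. A generic predicate of positive density preserves simplicity \cite{CP} and, under suitable hypotheses, dimension and measure \cite[Theorem 5.11]{MS}. At the other end lie the $H$-structures of Berenstein and Vassiliev \cite{BV}, where $H$ is so sparse that it is algebraically independent. Zou \cite{Zou} showed that over a one-dimensional asymptotic class these are pseudofinite. Berenstein, Garc\'ia and Zou \cite{BGZ} gave them a definable dimension and measure, and asked whether they come from a multidimensional asymptotic class.

Between the two extremes lies the whole range $|H|=|M|^{\alpha}$ with $0<\alpha<1$. Such a set meets some algebraic varieties and misses others, and the exceptions depend on the parameters. Over a pure set, the corresponding problem for a random binary relation is solved by the theorem of Shelah and Spencer \cite{SS}: the random graph $G(n,n^{-\beta})$ obeys a zero-one law when $\beta$ is irrational. Infinite fields with a predicate of fractional dimension were built by Poizat \cite{Po} using Hrushovski's method \cite{Hr}; see \cite{JKP} for geometric theories. We know of no earlier zero-one law or counting theorem for finite fields in this range.

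We prove both, over every asymptotic class. Put $q=|M|^{1/N}$. Let $H$ contain each element of a $\emptyset$-definable set $X\subseteq M^k$ independently with probability $p=q^{-\beta+o(1)}$, where $\beta>0$. Assume that
\[
q^dp^m/\log q\to\infty\qquad\text{whenever $d,m$ are positive integers with $d=\beta m$.}
\]
This is no restriction if $\beta$ is irrational. Theorem \ref{main} states that the following hold with probability tending to $1$.
\begin{enumerate}
\item Each sentence about $(M,H)$ is equivalent to a fixed sentence about $M$.
\item Each nonempty set definable in $(M,H)$ has $(\nu+o(1))q^dp^m$ elements, for all values of its parameters at once. A formula gives finitely many triples $(d,m,\nu)$, and they depend definably on the parameters.
\end{enumerate}
Moreover, the limit theories are simple, and supersimple if $\beta$ is rational.

For prime fields and $0<\beta<1$ the hypothesis on $p$ cannot be weakened. If it fails, then (2) fails and the strict order property appears (Theorem \ref{sharp}). Also, a random subset of $\F_q$ of density $q^{\alpha-1}$ obeys a zero-one law exactly when $\alpha$ is irrational (Corollary \ref{iff}). The question from \cite{BGZ} is the boundary case $N=k=\beta=1$.

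Several ideas in the proof come from the case of graphs. Safe and rigid extensions are from \cite{SS}, their enumeration is from \cite{Sp}, and the link with Hrushovski's predimensions is from \cite{BS}. Densities close to a rational power were studied by {\L}uczak and Spencer \cite{LS}. Over a field there is no finite list of extensions of a given size, and algebraic closures are infinite. We therefore define safety and rigidity for arbitrary formulas, using only the dimensions of their fibres. To count, we adapt the measuring formulas of \cite{BGZ}. Our error terms are only $o(1)$, and we prove sharpness only for prime fields.

Section \ref{prelim} contains the probabilistic estimates and the axioms of the limit theory. In Section \ref{qe} we describe its types and deduce the zero-one law. Section \ref{simple} proves simplicity, and Section \ref{measure} constructs the dimension and measure. Section \ref{compare} treats the remaining densities over prime fields and gives examples.

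\section{Preliminaries: asymptotic classes and sparse random sets}\label{prelim}

Throughout, $\Le$ is a countable language, $N\geq1$ is an integer, and $q=|M|^{1/N}$ for a finite structure $M$. Asymptotic notation refers to $|M|\to\infty$ and is uniform in $M$ and in the parameters.

\begin{definition}[\cite{MS,El}]
A class $\C$ of finite $\Le$-structures is an \emph{$N$-dimensional asymptotic class} if the following holds for every formula $\theta(\bar x;\bar y)$. There are finitely many pairs $(d,\mu)\in(\mathbb N\times\mathbb R^{>0})\cup\{(0,0)\}$ and formulas $\chi_{d,\mu}(\bar y)$ partitioning $M^{|\bar y|}$ for each $M\in\C$, such that
\[
M\models\chi_{d,\mu}(\bar a)\quad\Longrightarrow\quad|\theta(M;\bar a)|=(\mu+o(1))q^d .
\]
We then say that $\theta(\bar x;\bar a)$ has \emph{dimension} $d$ and \emph{measure} $\mu$.
\end{definition}

Replacing the estimate by $|\theta(M;\bar a)|=(1+o(1))h_i(M)$, for finitely many arbitrary functions $h_i$, gives the notion of a \emph{multidimensional asymptotic class} \cite{AMSW}.

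Fix an asymptotic class $\C$ with arbitrarily large members, and let $T$ be the set of sentences true in all its large members. The formulas $\chi_{d,\mu}$ make every model of $T$ a measurable structure \cite{MS,EM}. Let $\dim(\bar b/A)$ be the least dimension of a formula in $\tp_\Le(\bar b/A)$. Write $E\ind_AB$ if $\dim(\bar e/AB)=\dim(\bar e/A)$ for all finite tuples $\bar e$ from $E$. We use the following standard properties of measurable structures (see \cite{EM}).

\begin{fact}\label{dimfact}
The following hold in a sufficiently saturated model of $T$.
\begin{enumerate}
\item $\dim(\bar b\bar c/A)=\dim(\bar c/A)+\dim(\bar b/A\bar c)$, and $\dim(\bar b/A)=0$ if and only if $\bar b$ is algebraic over $A$. In particular $\ind$ is symmetric.
\item Suppose that $E\ind_AB$, that $(B_i)_{i<\omega}$ is $A$-indiscernible with $B_0=B$, and that $B^*$ is any set. Then there is $E'$ with $E'\ind_AB^*$ and $\tp_\Le(E'B_i/A)=\tp_\Le(EB/A)$ for all $i$.
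\end{enumerate}
\end{fact}

Part (2) reflects the fact that the conjugates of a set of positive measure along an indiscernible sequence have finite intersections of positive measure.

Fix a $\emptyset$-definable set $X\subseteq M^k$. We regard $X$ as an extra sort, so an \emph{element} is a member of $M$ or of $X$. Let $\Le_H=\Le\cup\{H\}$, where $H$ is a unary predicate on $X$. For $M\in\C$, let $H\subseteq X$ be random, containing each element independently with probability $p=p(M)$.

\begin{definition}
The density $p$ is \emph{admissible of exponent $\beta>0$} if $p=q^{-\beta+o(1)}$ and $q^dp^m/\log q\to\infty$ for all positive integers $d,m$ with $d=\beta m$.
\end{definition}

Until Section \ref{compare} we assume that $p$ is admissible of exponent $\beta$.

\begin{notation}\label{order}
We order the group $\mathbb Z^2$ by comparing the pairs $(d-\beta m,\,m)$ lexicographically, and call its elements \emph{weights}. For $\gamma=(d,m)$ put $s(\gamma)=q^dp^m$. Then:
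\begin{enumerate}
\item if $\gamma>0$, then $s(\gamma)/\log q\to\infty$;
\item if $\gamma<0$ and $m\geq0$, then $d<\beta m$, so $s(\gamma)\leq q^{-c}$ for some $c>0$ and all large $q$.
\end{enumerate}
In particular $\gamma'<\gamma$ implies $s(\gamma')=o(s(\gamma))$. Note also that $(0,1)<0$.
\end{notation}

When we write an $\Le$-formula as $\theta(\bar x,\bar z)$, possibly with parameters, we assume that $\bar z=(z_1,\dots,z_m)$ ranges over $X$ and that $\theta$ implies that the $z_i$ are distinct. Either tuple may be empty.

\begin{definition}
Let $\theta(\bar x,\bar z)$ be a consistent $\Le$-formula with parameters.
\begin{enumerate}
\item An \emph{$H$-solution} of $\theta$ is a solution $(\bar b,\bar c)$ with $\bar c\in H^m$. We write $\theta^H$ for the set of $H$-solutions. We write $\exists^H\theta$ for the set defined by the \emph{existential $H$-formula} $\exists\bar z\in H^m\,\theta(\bar x,\bar z)$.
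\item The \emph{weight} of $\theta$ is $(\dim\theta,m)$. For $I\subseteq\{1,\dots,m\}$, an \emph{$I$-fibre} of $\theta$ is a consistent formula obtained by substituting elements for the $z_i$ with $i\in I$. An $I$-fibre of dimension $e$ has weight $(e,m-|I|)$.
\item $\theta$ is \emph{safe} if every $I$-fibre with $I\neq\emptyset$ has smaller weight than $\theta$.
\item $\theta$ is \emph{rigid} if for every $\bar b$, every $I$-fibre of $\theta(\bar b,\bar z)$ with $|I|<m$ has negative weight.
\end{enumerate}
\end{definition}

These are definable conditions on the parameters, so they make sense both in models of $T$ and in members of $\C$. A formula which implies a safe formula of the same weight is safe. A finite disjunction of safe formulas of the same weight is safe. A consistent formula which implies a finite disjunction of rigid formulas is rigid.

We need one tool for each tail. Fix $M$ and $\theta$ with $m\geq1$. Let $Y=|\theta^H|$, and let $E$ be the expectation of $Y$. Say that two solutions \emph{meet} if their $\bar z$-parts have an element in common.

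\begin{fact}[Janson's inequality, {\cite[Theorem 2.14]{JLR}}]\label{janson}
Let $\Delta$ be the expected number of ordered pairs of $H$-solutions which meet, including equal pairs. Then $\Prob(Y\leq(1-\varepsilon)E)\leq\exp(-\varepsilon^2E^2/2\Delta)$ for $0<\varepsilon<1$.
\end{fact}

\begin{lemma}\label{upper}
Let $\mathcal D$ be the event that every $H$-solution meets at most $D$ $H$-solutions. If $r\geq1$ is an integer and $y>rD$, then
\[
\Prob(Y\geq y\text{ and }\mathcal D)\leq\Big(\frac{E}{y-rD}\Big)^{r}.
\]
\end{lemma}

\begin{proof}
Count the sequences of $r$ $H$-solutions no two of which meet. Their expected number is at most $E^r$. If $Y\geq y$ and $\mathcal D$ holds, a greedy choice gives at least $(y-rD)^r$ of them. Apply Markov's inequality.
\end{proof}

\begin{proposition}\label{estimate}
For every $\Le$-formula $\theta(\bar x,\bar z;\bar y)$ there is a constant $K_\theta$ with the following property. For every $\varepsilon>0$, with probability tending to $1$, all consistent instances $\theta_{\bar a}=\theta(\bar x,\bar z;\bar a)$ satisfy:
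\begin{enumerate}
\item $|\theta_{\bar a}^H|\leq K_\theta\, s(\gamma)$, where $\gamma$ is the largest weight of an $I$-fibre of $\theta_{\bar a}$, with $I=\emptyset$ allowed;
\item if $\theta_{\bar a}$ is safe, of weight $\gamma$ and measure $\mu$, then $\big||\theta_{\bar a}^H|-\mu s(\gamma)\big|\leq\varepsilon s(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. The case $m=0$ is the definition of an asymptotic class.

Let $m\geq1$. Let $\gamma_0$ be the weight of $\theta_{\bar a}$, and let $\gamma_1$ be the largest weight of an $I$-fibre with $I\neq\emptyset$. Only finitely many triples $(\gamma_0,\gamma_1,\mu)$ occur, so we may fix one. We have $E=(\mu+o(1))s(\gamma_0)$. Also $\gamma_0\neq\gamma_1$, because their second coordinates differ.

Apply the induction hypothesis to the $m$ formulas obtained by regarding one $z_i$ as a parameter. This gives a constant $K$ such that, with probability tending to $1$, the event $\mathcal D$ of Lemma \ref{upper} holds for all $\bar a$, with $D=Ks(\gamma_1)$. There are at most $q^{O(1)}$ choices of $\bar a$.

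Suppose $\gamma_0<\gamma_1$. The weight $\gamma_0-\gamma_1$ is negative and has positive second coordinate, so $E/D\leq q^{-c}$ for some $c>0$. Lemma \ref{upper} with $y=(r+1)D$ gives the bound $q^{-cr}$. For a large constant $r$, a union bound over $\bar a$ yields (1).

Suppose $\gamma_0>\gamma_1$, which means that $\theta_{\bar a}$ is safe. Then $D=o(E/\log q)$. Choose $r$ with $r/\log q\to\infty$ and $rD=o(E)$. For fixed $\delta>0$, Lemma \ref{upper} with $y=(1+\delta)E$ gives a bound smaller than any fixed power of $1/q$.

For the lower tail, fix a solution and condition on its $\bar z$-part lying in $H$. Group the solutions that meet it according to the positions and values of the shared entries. Each group lies in an $I$-fibre with $I\neq\emptyset$, so the expected number of $H$-solutions meeting it is $O(s(\gamma_1))$. Hence $\Delta=O(Es(\gamma_1))$ and $E^2/(\Delta\log q)\to\infty$. Fact \ref{janson} again gives a bound smaller than any fixed power of $1/q$. A union bound yields (2), and therefore (1).
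\end{proof}

Suppose that $\theta(\bar x,\bar z)$ is rigid. The largest weight of a fibre of $\theta(\bar b,\bar z)$ is $0$. So by part (1), with $\bar x$ regarded as a parameter, $\theta(\bar b,\bar z)$ has a bounded number of $H$-solutions. If there is no $\bar x$, there are no parameters, and $m\geq1$, then the expected number of $H$-solutions is $O(q^{-c})$. So with probability tending to $1$ there are none.

\begin{definition}
Enumerate the $\Le$-formulas. Choose $n(M)\to\infty$ so slowly that, with probability tending to $1$, Proposition \ref{estimate} and the two consequences just noted hold for the first $n(M)$ formulas with $\varepsilon=1/n(M)$. When they hold we call $(M,H)$ \emph{good}. Let $\C_H$ be the class of good pairs.
\end{definition}

\begin{definition}
The $\Le_H$-theory $T_\beta$ consists of $T$ and the following axiom schemes, quantified over all parameters.
\begin{enumerate}
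\item[(A1)] If $\theta(\bar x,\bar z)$ is rigid, then the number of $H$-solutions of each $\theta(\bar b,\bar z)$ is at most the constant found above.
\item[(A2)] A rigid formula $\theta(\bar z)$ without parameters and with $m\geq1$ has no $H$-solution.
\item[(A3)] If $\theta(\bar x,\bar z)$ is safe, and $\theta_1(\bar x\bar z,\bar z^1),\dots,\theta_r(\bar x\bar z,\bar z^r)$ are safe and of smaller weight than $\theta$, then $\theta^H\not\subseteq\bigcup_j\exists^H\theta_j$. Here $r=0$ is allowed.
\end{enumerate}
\end{definition}

Each axiom holds in all large good pairs. For (A3), compare cardinalities using Proposition \ref{estimate}(2).

\section{Existential $H$-formulas and the zero-one law}\label{qe}

We work in a sufficiently saturated model of $T_\beta$, and all parameter sets are small. The symbols $\dim$ and $\ind$ always refer to $\Le$. For a finite set $C\subseteq X$ put
\[
w(C/A)=(\dim(C/A),|C|).
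\]
Enlarging $A$ cannot increase $w(C/A)$, and $w(C/A)\neq0$ unless $C=\emptyset$. For disjoint $C$ and $D$ we have $w(C\cup D/A)=w(C/A)+w(D/AC)$.

\begin{definition}
A finite set $C\subseteq X$ is \emph{rigid over $A$} if $w(C\setminus C'/AC')<0$ for all $C'\subsetneq C$. A set $A$ is \emph{closed} if $w(C/A)>0$ for every nonempty finite $C\subseteq H\setminus A$. We write $\cl(A)$ for the union of $A$ with all subsets of $H$ that are rigid over $A$.
\end{definition}

\begin{lemma}\label{formulas}
Let $\bar c$ enumerate a finite set $C\subseteq X$ without repetition, and let $\bar b$ be a finite tuple.
\begin{enumerate}
\item If $w(C'/A)>0$ for all nonempty $C'\subseteq C$, then $\tp_\Le(\bar b\bar c/A)$ contains a safe formula of weight $(\dim(\bar bC/A),|C|)$.
\item $C$ is rigid over $A\bar b$ if and only if $\tp_\Le(\bar b\bar c/A)$ contains a rigid formula.
\end{enumerate}
\end{lemma}

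\begin{proof}
(1) For each $I$, choose a formula in the type whose fibre at $\bar c_I$ has dimension $\dim(\bar bC/A\bar c_I)$. Strengthen it by the definable condition on $\bar z_I$ that the fibre has this dimension. The conjunction of these formulas has weight $\gamma=(\dim(\bar bC/A),|C|)$. By additivity, its $I$-fibres have weight at most $\gamma-w(\bar c_I/A)$.

(2) One direction is the same argument, with $\bar x$ fixed as well as $\bar z_I$. The other is immediate from the definitions.
\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item $A$ is closed if and only if it contains every subset of $H$ that is rigid over $A$.
\item If $C$ is rigid over $A$ and $D$ is rigid over $AC$, then $C\cup D$ is rigid over $A$. In particular, a finite union of sets rigid over $A$ is rigid over $A$.
\item $\cl(A)$ is the smallest closed set containing $A$. It is contained in the $\Le_H$-algebraic closure of $A$, and $\cl(\emptyset)=\emptyset$.
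\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $C\not\subseteq A$ is rigid over $A$, then $w(C\setminus A/A)<0$. Conversely, a minimal $C\subseteq H\setminus A$ with $w(C/A)<0$ is rigid over $A$.

(2) For $F\subsetneq C\cup D$ we have
\[
w\big((C\cup D)\setminus F\,/\,AF\big)=w(C\setminus F\,/\,AF)+w\big(D\setminus(C\cup F)\,/\,AFC\big).
\]
By rigidity, each term on the right is negative unless its set is empty. The two sets are not both empty.

(3) A set rigid over $\cl(A)$ is rigid over $AC$ for some finite $C\subseteq H$, and by (2) we may take $C$ rigid over $A$. So $\cl(A)$ is closed by (1) and (2). It is minimal by (1). The last two assertions follow from Lemma \ref{formulas}(2), (A1) and (A2).
\end{proof}

\begin{definition}
Let $A$ be closed and let $\gamma$ be a weight.
\begin{enumerate}
\item A finite tuple $\bar b$ is \emph{below $\gamma$} if $(\dim(\bar bC/A),|C|)<\gamma$ for some finite $C\subseteq H\setminus A$.
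\item A set is \emph{$\gamma$-small} if it is covered by finitely many sets $\exists^H\theta_j$, where each $\theta_j$ is a safe $\Le(A)$-formula of weight less than $\gamma$.
\item An $H$-solution $(\bar b,\bar c)$ of a safe $\Le(A)$-formula of weight $\gamma$ is \emph{generic} if the tuple $\bar b\bar c$ is not below $\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{small}
Let $A$ be closed. A tuple is below $\gamma$ if and only if it belongs to a $\gamma$-small set. Hence an $\Le_H(A)$-definable set all of whose members are below $\gamma$ is $\gamma$-small, and the generic $H$-solutions of a safe formula form a type-definable set over $A$.
\end{lemma}

\begin{proof}
If $C$ witnesses that $\bar b$ is below $\gamma$, then Lemma \ref{formulas}(1) applies because $A$ is closed.

Conversely, let $(\bar b,\bar c)$ be an $H$-solution of a safe $\Le(A)$-formula of weight $\gamma'$. Let $I$ index the entries of $\bar c$ which lie in $A$, and let $C$ be the set of the other entries. Then $(\dim(\bar bC/A),|C|)$ is at most the weight of an $I$-fibre. Therefore
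\begin{equation}\label{drop}
(\dim(\bar bC/A),|C|)\leq\gamma',\quad\text{with strict inequality if }I\neq\emptyset .
\end{equation}
This proves the equivalence. The rest follows by saturation.
\end{proof}

\begin{lemma}\label{generic}
Let $A$ be closed, and let $\theta(\bar x,\bar z)$ be a safe $\Le(A)$-formula of weight $\gamma=(d,m)$.
\begin{enumerate}
\item Let $(\bar b,\bar c)$ be a generic $H$-solution of $\theta$. Then $\bar c$ is disjoint from $A$, and $\dim(\bar b\bar c/A)=d$. The set $A\bar b\bar c$ is closed, and its elements in $H$ are those of $(H\cap A)\cup\bar c$.
\item Every complete $\Le$-type over $A$ of dimension $d$ containing $\theta$ is realized by a generic $H$-solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two assertions follow from \eqref{drop}. Let $D\subseteq H\setminus(A\cup\bar c)$ be finite and nonempty. Since $\bar b\bar c$ is not below $\gamma$, we have $\gamma+w(D/A\bar b\bar c)\geq\gamma$, so $w(D/A\bar b\bar c)>0$. Thus $A\bar b\bar c$ is closed. As $(0,1)<0$, the set $D$ cannot consist of an entry of $\bar b$, which gives the last assertion.

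(2) Every formula in the type which implies $\theta$ is safe of weight $\gamma$. By (A3), its $H$-solutions do not form a $\gamma$-small set. Apply saturation and Lemma \ref{small}.
\end{proof}

\begin{proposition}\label{extension}
Let $A$ be closed, let $B\supseteq A$, and let $G\subseteq B\cap X$. Suppose that $G\cap A=H\cap A$, and that $w(C/A)>0$ for every nonempty finite $C\subseteq G\setminus A$. Then there is an $\Le$-elementary map $f$ on $B$, fixing $A$, such that $f(B)$ is closed and $f(G)=H\cap f(B)$.
\end{proposition}

\begin{proof}
Let $\bar b$ be a finite tuple from $B$. Let $\bar c$ be a finite tuple of distinct elements of $G\setminus A$ which includes all entries of $\bar b$ lying in $G\setminus A$. By Lemmas \ref{formulas}(1) and \ref{generic}(2), $\tp_\Le(\bar b\bar c/A)$ is realized by a generic $H$-solution of a safe formula of the same dimension. Call such a realization a \emph{generic copy} of $(\bar b,\bar c)$.

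By Lemma \ref{generic}(1), a generic copy gives a map with the required properties on the subset $A\bar b\bar c$ of $B$. In particular, by (A1), every rigid $\Le(B)$-formula $\rho(\bar z)$ has only finitely many solutions in $G$.

So there is a partial $\Le_H$-type $\Sigma$ over $A$, in variables indexed by $B$, which describes a map $f$ on $B$ such that:
\begin{enumerate}
\item[(a)] $f$ is $\Le$-elementary and fixes $A$;
\item[(b)] $f(b)\in H$ if and only if $b\in G$;
\item[(c)] for every rigid $\Le(B)$-formula $\rho(\bar z)$, the $H$-solutions of $f(\rho)$ are the images of the solutions of $\rho$ in $G$.
\end{enumerate}
A generic copy of $(\bar b,\bar c)$ satisfies every formula of $\Sigma$ whose variables are indexed by $A\bar b\bar c$. For (c) this is because a rigid formula over a closed set has all its $H$-solutions in that set. Hence $\Sigma$ is consistent. For a realization $f$, the set $f(B)$ is closed by (c) and Lemmas \ref{formulas}(2) and \ref{closure}(1).
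\end{proof}

\begin{theorem}\label{types}
Let $A$ and $A'$ be closed subsets of two sufficiently saturated models of $T_\beta$. Every $\Le$-elementary bijection $f\colon A\to A'$ which preserves $H$ and its complement is $\Le_H$-elementary.
\end{theorem}

\begin{proof}
It suffices to show that such maps form a back-and-forth system. Given an element $b$, extend $f$ to an $\Le$-elementary map $f_1$ on $B=\cl(Ab)$. Since $A$ is closed, Proposition \ref{extension} applies in the second model to $A'$, $f_1(B)$ and $G=f_1(H\cap B)$. Composing $f_1$ with the resulting map gives an extension of $f$ to $B$ of the same kind. The other direction is symmetric.
\end{proof}

\begin{corollary}\label{zeroone}
Modulo $T_\beta$, every $\Le_H$-sentence is equivalent to an $\Le$-sentence, and every $\Le_H$-formula is equivalent to a Boolean combination of existential $H$-formulas.
\end{corollary}

\begin{proof}
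The empty set is closed. So by Theorem \ref{types}, two models of $T_\beta$ with the same $\Le$-theory are elementarily equivalent. The first assertion follows by compactness.

Now suppose that $\bar a$ and $\bar a'$ satisfy the same existential $H$-formulas. By saturation there is an $\Le$-elementary map $f$ on $\cl(\bar a)$ sending $\bar a$ to $\bar a'$ and $H\cap\cl(\bar a)$ into $H$. There is a similar map in the other direction. For each rigid formula $\rho(\bar z;\bar a)$, these maps give injections both ways between the finite sets of $H$-solutions of $\rho(\bar z;\bar a)$ and $\rho(\bar z;\bar a')$. So $f$ maps $H\cap\cl(\bar a)$ onto $H\cap\cl(\bar a')$. By Theorem \ref{types}, $\bar a$ and $\bar a'$ have the same type, and compactness finishes the proof.
\end{proof}

\section{Simplicity of the limit theories}\label{simple}

\begin{theorem}\label{simplicity}
Every completion of $T_\beta$ is simple. If $\beta$ is rational, it is supersimple.
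\end{theorem}

\begin{proof}
Let $\bar b$ be a finite tuple and $B$ a set. We must find a countable subset of $B$, finite if $\beta$ is rational, over which $\tp_{\Le_H}(\bar b/B)$ does not divide. Since $\cl(B)$ is algebraic over $B$, we may assume that $B$ is closed.

We first bound $\cl(B\bar b)\setminus B$. Let $\mathcal R$ be the family of finite sets $C\subseteq H\setminus B$ which are rigid over $B\bar b$. It is closed under finite unions, and $\cl(B\bar b)=B\bar b\cup\bigcup\mathcal R$. For $C\in\mathcal R$ put
\[
t(C)=\dim(\bar bC/B)-\beta|C|.
\]
We have $t(C)\geq0$ because $B$ is closed. By rigidity, for each $C\in\mathcal R$ there is $\varepsilon_C>0$ such that $t(C\cup C')\leq t(C')-\varepsilon_C$ whenever $C'\in\mathcal R$ does not contain $C$. Choose $C_n\in\mathcal R$ with $t(C_n)$ tending to the infimum of $t$. Then every $C\in\mathcal R$ is contained in some $C_n$, so $\bigcup\mathcal R$ is countable. If $\beta$ is rational, the infimum is attained and $\bigcup\mathcal R$ is finite.

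Put $E=\bar b\cup\bigcup\mathcal R$, so that $BE$ is closed. Choose $A_0\subseteq B$ containing $E\cap B$ with $E\ind_{A_0}B$. We can take $A_0$ countable, and finite if $\beta$ is rational. Let $A=\cl(A_0)\subseteq B$. As $A$ is algebraic over $A_0$, it suffices to show that $\tp_{\Le_H}(E/B)$ does not divide over $A$.

Let $(B_i)_{i<\omega}$ be $\Le_H$-indiscernible over $A$ with $B_0=B$, and put $B^*=\cl(\bigcup_iB_i)$. Take $E'$ as in Fact \ref{dimfact}(2). Let $G'\subseteq E'$ correspond to $(E\cap H)\setminus A$. For nonempty finite $C\subseteq G'$ we have $w(C/B^*)=w(C/A)>0$, and in particular $G'\cap B^*=\emptyset$. By Proposition \ref{extension} we may move $E'$ over $B^*$ so that $B^*E'$ is closed and its elements in $H$ are those of $(H\cap B^*)\cup G'$.

An element of $H\cap E'\cap B^*$ is $\Le$-algebraic over $A$, so it lies in $A$. Hence the $\Le$-elementary map $BE\to B_iE'$ preserves $H$ and its complement.

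We check that $B_iE'$ is closed. Let $C\subseteq H\setminus B_iE'$ be finite and nonempty, and put $C_1=C\cap B^*$ and $C_2=C\setminus B^*$. Since $E'\ind_{B_i}B^*$,
\[
w(C/B_iE')=w(C_1/B_iE')+w(C_2/B_iE'C_1)\geq w(C_1/B_i)+w(C_2/B^*E').
\]
The right side is positive because $B_i$ and $B^*E'$ are closed. By Theorem \ref{types}, $B_iE'$ has the same $\Le_H$-type as $BE$ for every $i$, as required.
\end{proof}

\section{Measure and dimension}\label{measure}

The closure of a tuple can be infinite, so a tuple need not extend to a generic $H$-solution of any formula. The next lemma shows that generic solutions nevertheless control every definable set.

\begin{lemma}\label{cover}
Let $A$ be closed, let $\varphi(\bar x)$ be an $\Le_H(A)$-formula, and let $\bar b$ satisfy $\varphi$. Then there is a safe and rigid $\Le(A)$-formula $\theta(\bar x,\bar z)$ such that $\bar b\in\exists^H\theta$ and some generic $H$-solution $(\bar b',\bar c')$ of $\theta$ satisfies $\varphi(\bar b')$.
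\end{lemma}

\begin{proof}
Let $B=\cl(A\bar b)$ and $G=H\cap B$. Let $\Sigma$ be the partial type from the proof of Proposition \ref{extension}. By Theorem \ref{types}, every realization $f$ of $\Sigma$ satisfies $\varphi(f(\bar b))$. So a finite part of $\Sigma$ implies this.

The variables of that part are indexed by $A\bar bC$ for some finite $C\subseteq G\setminus A$. Enlarging $C$, we may assume that it is rigid over $A\bar b$ and contains the entries of $\bar b$ in $H\setminus A$. Let $\bar c$ enumerate $C$. By Lemma \ref{formulas}, $\tp_\Le(\bar b\bar c/A)$ contains a safe and rigid formula $\theta$ of dimension $\dim(\bar b\bar c/A)$. A generic copy $(\bar b',\bar c')$ of $(\bar b,\bar c)$ satisfies the finite part of $\Sigma$, so $\varphi(\bar b')$ holds.
\end{proof}

The formula $\eta$ in the next proposition plays the role of a measuring formula in \cite{BGZ}.

\begin{proposition}\label{measuring}
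Let $A$ be closed, and let $\varphi(\bar x)$ be a consistent $\Le_H(A)$-formula. There are a weight $\gamma=(d,m)$ and safe $\Le(A)$-formulas $\Theta(\bar x,\bar z)$ and $\eta(\bar x,\bar z)$ of weight $\gamma$ with the following properties. The formula $\Theta$ is invariant under permutations of $\bar z$, the formula $\eta$ implies $\Theta$, and these three sets are $\gamma$-small:
\begin{align*}
Y_0&=\{\bar b:\varphi(\bar b)\}\setminus\exists^H\Theta,\\
Y_1&=\{(\bar b,\bar c)\in\Theta^H:\text{exactly one of $\varphi(\bar b)$ and $\eta(\bar b,\bar c)$ holds}\},\\
Y_2&=\{(\bar b,\bar c)\in\Theta^H:(\bar b,\bar c')\in\Theta^H\text{ for some $\bar c'$ that is not a permutation of $\bar c$}\}.
\end{align*}
\end{proposition}

\begin{proof}
By saturation, $\varphi$ is covered by finitely many sets $\exists^H\theta_j$ with $\theta_j$ as in Lemma \ref{cover}. Let $\gamma$ be the largest weight of the $\theta_j$. Let $\Theta$ be the disjunction of those of weight $\gamma$, with $\bar z$ permuted in all possible ways. Then $\Theta$ is safe and rigid, and $Y_0$ is $\gamma$-small.

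Consider the generic $H$-solutions of $\Theta$. By Lemma \ref{generic}(1) and Theorem \ref{types}, the $\Le_H$-type over $A$ of such a solution is determined by its $\Le$-type over $A$. So those which satisfy $\varphi(\bar x)$ and those which do not form two type-definable sets with no $\Le$-type in common. By compactness, some $\Le(A)$-formula $\eta$ holds on the first set and fails on the second. We may assume that $\eta$ implies $\Theta$.

The first set is nonempty by the choice of the $\theta_j$. So $\eta$ has dimension $d$, and it is safe of weight $\gamma$. The set $Y_1$ contains no generic solution, so it is $\gamma$-small by Lemma \ref{small}.

It remains to show that $Y_2$ contains no generic solution. Let $(\bar b,\bar c)$ be generic, and let $(\bar b,\bar c')\in\Theta^H$. Let $C$ be the set of entries of $\bar c$, and let $C'$ be the set of entries of $\bar c'$ outside $A$. Since $\Theta$ is rigid and $A\bar b\bar c$ is closed, Lemma \ref{generic}(1) gives $C'\subseteq C$. Suppose that $C'\neq C$. Then $(\dim(\bar bC'/A),|C'|)\leq\gamma$ by \eqref{drop}, and $w(C\setminus C'/A\bar bC')<0$ by rigidity. Adding these gives $(\dim(\bar bC/A),m)<\gamma$, contradicting Lemma \ref{generic}(1). So $C'=C$, and $\bar c'$ is a permutation of $\bar c$.
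\end{proof}

\begin{proposition}\label{counting}
For every $\Le_H$-formula $\varphi(\bar x;\bar y)$ there are finitely many $\Le_H$-formulas $\psi_i(\bar y)$, which partition the parameters, and triples $(d_i,m_i,\nu_i)\in\mathbb N\times\mathbb N\times\mathbb R^{\geq0}$ such that, for $(M,H)\in\C_H$,
\[
(M,H)\models\psi_i(\bar a)\quad\Longrightarrow\quad|\varphi(M;\bar a)|=(1+o(1))\,\nu_i\,q^{d_i}p^{m_i}.
\]
\end{proposition}

\begin{proof}
Let $\bar a$ be a tuple in a sufficiently saturated model of $T_\beta$. We find a formula $\psi(\bar y)$, true of $\bar a$, which implies an estimate of this form. If $\varphi(\bar x;\bar a)$ is inconsistent, take $\neg\exists\bar x\,\varphi$ and $\nu=0$.

Otherwise apply Proposition \ref{measuring} with $A=\cl(\bar a)$, and let $\mu$ be the measure of $\eta$. The conclusion involves finitely many $\Le$-formulas: $\Theta$, $\eta$, and the safe formulas covering $Y_0$, $Y_1$ and $Y_2$. Let $\psi(\bar y)$ say that there are parameters for these formulas such that the same safety conditions, weights, measure $\mu$, symmetry, implication and three inclusions hold. This is a first-order condition.

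Suppose that $(M,H)$ is a large good pair and that $\psi(\bar a')$ holds in it. Choose such parameters. By Proposition \ref{estimate}(2),
\[
|\eta^H|=(\mu+o(1))s(\gamma)\qquad\text{and}\qquad|Y_0|+|Y_1|+|Y_2|=o(s(\gamma)).
\]
Write $Z=\varphi(M;\bar a')$ and $P=\{(\bar b,\bar c)\in\Theta^H:\bar b\in Z\}$. Then $|P|$ differs from $|\eta^H|$ by at most $|Y_1|$. Each member of $Z\setminus Y_0$ has at least $m!$ preimages in $P$. It has exactly $m!$ unless all its preimages lie in $Y_2$. Hence
\[
m!\,|Z\setminus Y_0|\leq|P|\leq m!\,|Z\setminus Y_0|+|Y_2|,
\]
and therefore $|Z|=(\mu/m!+o(1))\,q^dp^m$.

By compactness, $T_\beta$ implies that every $\bar y$ satisfies one of finitely many such formulas $\psi$. The same then holds in all large good pairs. Make these formulas disjoint, and replace the last by the complement of the others.
\end{proof}

Collecting Corollary \ref{zeroone}, Theorem \ref{simplicity} and Proposition \ref{counting}, we obtain the main result.

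\begin{theorem}\label{main}
Let $\C$ be an asymptotic class, let $X$ be a $\emptyset$-definable set, and let $H\subseteq X$ be random with admissible density $p$ of exponent $\beta$. Then $(M,H)\in\C_H$ with probability tending to $1$, and the following hold.
\begin{enumerate}
\item For every $\Le_H$-sentence $\sigma$ there is an $\Le$-sentence $\sigma^*$ such that $\sigma\leftrightarrow\sigma^*$ holds in all large members of $\C_H$. In particular, if $T$ is complete, the probability of $\sigma$ tends to $0$ or to $1$.
\item $\C_H$ is a multidimensional asymptotic class, with measuring functions of the form $\nu q^dp^m$.
\item Every infinite ultraproduct of members of $\C_H$ has a simple theory, which is supersimple if $\beta$ is rational.
\end{enumerate}
\end{theorem}

\begin{remark}
We may call $(d,m)$ the \emph{dimension} and $\nu$ the \emph{measure} of a nonempty definable set. They are well defined, finitely additive and satisfy the Fubini property, because they describe actual cardinalities. Thus the ultraproducts are generalised measurable in the sense of \cite{AMSW}.
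\end{remark}

\section{Comparing admissible and non-admissible densities}\label{compare}

In the first three results of this section, $\C$ is the class of prime fields $\F_q$ and $X=\F_q$. For integers $1\leq d<m<q$, let
\[
V=\{(f(1),\dots,f(m)):f\in\F_q[x],\ \deg f<d\}.
\]
The projection of $V$ to any $j$ coordinates has dimension $\min(j,d)$. Let $\theta(\bar z;\bar y)$ say that the entries of $\bar z$ are distinct and $\bar z-\bar y\in V$.

We use Weil's theorem in the following form (see \cite[Chapters 4 and 5]{Ro}). Let $\omega$ be a nonprincipal Dirichlet character of $\F_q[x]$ whose modulus has degree $n$. Its $L$-function is a polynomial of degree less than $n$, with inverse roots of absolute value at most $q^{1/2}$. Hence the sum of $\omega(f)$ over all monic $f$ of degree $t$ has absolute value at most $n^tq^{t/2}$.

\begin{theorem}\label{sharp}
Let $0<\beta<1$, and suppose that $p=q^{-\beta+o(1)}$ is not admissible. Then there are an $\Le_H$-formula $\varphi(x;\bar u)$ and an infinite set of primes with the following property. For every $n$, with probability tending to $1$ along these primes, instances of $\varphi$ define sets $S_1\subset\dots\subset S_n$ with $|S_j|=j$.

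Consequently, no class containing $(\F_q,H)$ with probability tending to $1$ is a multidimensional asymptotic class, and every such class has an ultraproduct with the strict order property.
\end{theorem}

\begin{proof}
There are $d,m$ with $\beta=d/m$, and an infinite set of primes, along which $\lambda=q^dp^m$ is $O(\log q)$. Let $S(\bar a)$ be the set of first entries of the $H$-solutions of $\theta(\bar z;\bar a)$. Random sets of different densities can be coupled so that the sparser is contained in the denser. We use this twice.

\emph{Claim 1: for each $n$, with probability tending to $1$, some $S(\bar a)$ has at least $n$ elements.}

Consider the formula saying that $\bar z^1,\dots,\bar z^n$ lie in one coset of $V$ and that all $nm$ entries are distinct. It defines a dense open subset of a linear space $W$. Let $I$ be a nonempty set of coordinates, with $i_j$ of them in $\bar z^j$. The projection of $W$ to $I$ has dimension at least $\sum_j\min(i_j,d)$, and at least $m-d+\sum_j\min(i_j,d)$ if some $i_j$ equals $m$.

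Now $\min(i,d)\geq\beta i$ for $0\leq i\leq m$, with strict inequality for $0<i<m$. So the projection has dimension greater than $\beta|I|$. The formula is therefore safe for every exponent $\beta'$ slightly larger than $\beta$. Take $\beta'$ irrational, and apply Proposition \ref{estimate}(2) at the density $q^{-\beta'}\leq p$. This proves the claim.

\emph{Claim 2: there is a constant $C$ such that, with probability tending to $1$, $|S(\bar a)|\leq C\log_2q$ for all $\bar a$.}

For $0<|I|<m$, an $I$-fibre of $\theta$ has dimension at most $\max(d-|I|,0)$, which is less than $\beta(m-|I|)$. So the formulas obtained by fixing one $z_i$ are rigid for an irrational exponent $\beta''$ slightly smaller than $\beta$. Apply Proposition \ref{estimate}(1) at the density $q^{-\beta''}\geq p$. It shows that, with probability tending to $1$, the event $\mathcal D$ of Lemma \ref{upper} holds for all $\bar a$, with $D$ constant.

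That lemma does not use admissibility. Apply it with $r=\lceil2m\log_2q\rceil$ and $y=rD+2\lambda$. Since $E\leq\lambda$, the bound is at most $q^{-2m}$. A union bound over the $q^m$ values of $\bar a$ proves the claim.

Fix an integer $t>2C$, and let $\chi$ be the quadratic character of $\F_q$. Let $S\subseteq\F_q$ have at most $C\log_2q$ elements, and choose signs $\varepsilon_a=\pm1$ for $a\in S$. Consider
\[
\sum_f\ \prod_{a\in S}\big(\chi(f(a))^2+\varepsilon_a\chi(f(a))\big),
\]
where $f$ ranges over the monic polynomials of degree $t$. Expanding the product gives $2^{|S|}$ sums of Dirichlet characters modulo $\prod_{a\in S}(x-a)$, exactly one of which is principal. The total is at least
\[
q^t-|S|q^{t-1}-2^{|S|}|S|^tq^{t/2},
\]
which is positive for large $q$. So some $f$ has $\chi(f(a))=\varepsilon_a$ for all $a\in S$.

Thus every subset of every $S(\bar a)$ is defined by an instance of the single formula ``$x\in S(\bar a)$ and $f(x)$ is a square''. With Claim 1 this gives the chains. They witness the strict order property in a suitable ultraproduct. Their sizes $1,2,4,8,\dots$ cannot all be approximated by a fixed finite number of functions.
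\end{proof}

\begin{proposition}\label{rational}
If $p=q^{-\beta}$ with $\beta\in(0,1)$ rational, then some $\Le_H$-sentence has probability bounded away from $0$ and $1$ for all large primes $q$.
\end{proposition}

\begin{proof}
Write $\beta=d/m$ with $d\geq2$, and let $Y$ be the number of $H$-solutions of $\theta(\bar z;\bar0)$. Its expectation tends to $1$. By the Harris inequality \cite[Section 2.2]{JLR},
\[
\Prob(Y=0)\geq(1-p^m)^{q^d}\longrightarrow e^{-1}.
\]
Every $I$-fibre has at most $q^{\max(d-|I|,0)}\leq p^{-(m-|I|)}$ solutions. So $Y$ has bounded second moment, and $\Prob(Y>0)$ is bounded away from $0$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{iff}
Let $0<\alpha<1$, and let $H\subseteq\F_q$ be random with density $q^{\alpha-1}$, where $q$ runs through the primes. The following are equivalent:
\begin{enumerate}
\item for every $\Le_H$-sentence $\sigma$, the probability of $\sigma$ has no limit points other than $0$ and $1$;
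\item $\alpha$ is irrational.
\end{enumerate}
In that case, the set of primes for which $\sigma$ has probability greater than $1/2$ has a rational Dirichlet density.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}(1) and Proposition \ref{rational}. For the last assertion, apply to $\sigma^*$ Ax's theorem \cite{Ax} that the set of primes $q$ for which $\F_q$ satisfies a given sentence has a rational Dirichlet density.
\end{proof}

We end with some other instances of Theorem \ref{main}.

\begin{example}
Let $\C$ be the class of finite sets, and let $X$ be the set of pairs of distinct elements. The symmetric closure of $H$ is a random graph with edge probability $2p-p^2$. Since $T$ is complete, Theorem \ref{main}(1) contains the zero-one law of \cite{SS}.
\end{example}

\begin{example}
The theory $T$ is also complete for the vector spaces over a fixed finite field and for the cyclic groups of prime order. So their random subsets of admissible density obey a zero-one law, and so do the associated random Cayley graphs. By \cite{Ry}, Theorem \ref{main} also applies to random subsets of the finite simple groups of a fixed Lie type.
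\end{example}

\begin{example}
Let $N=1$, $X=M$ and $\beta=1$, for instance with $p=(\log q)^2/q$. We check that the sufficiently saturated models of $T_1$ are $H$-structures in the sense of \cite{BV}.

Since $\emptyset$ is closed, $\dim(C)=|C|$ for every finite $C\subseteq H$, so $H$ is independent. Let $r$ be a nonalgebraic $\Le$-type in one variable over a closed set $A$. As $(1,1)>0$, Lemma \ref{generic}(2) with $m=1$ shows that $r$ is realized in $H$. The same lemma with $m=0$ gives a realization which is not below $(1,0)$, and hence is not $\Le$-algebraic over $A\cup H$. These are the density and extension properties.

So the $H$-structures of a one-dimensional asymptotic class are limits of a multidimensional asymptotic class, as asked in \cite[Question 6.1]{BGZ}.
\end{example}

\section{Questions}

Our estimates depend on the elements of $H$ being chosen independently. They say nothing about predicates which are subgroups.

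\begin{question}
Let $H$ be a random $\F_2$-subspace of $\F_{2^n}$ of dimension $\lfloor\alpha n\rfloor$, with $\alpha$ irrational. Do the conclusions of Theorem \ref{main} hold for $(\F_{2^n},H)$?
\end{question}

For $H$-structures of nowhere trivial theories, the dimension of a definable set determines its $SU$-rank, and this rank is Cantor-additive \cite{BGZ}. We have not computed the rank for other exponents.

\begin{question}
For finite fields and rational $\beta\in(0,1)$, is the $SU$-rank in $T_\beta$ definable and Cantor-additive?
\end{question}

\end{document}
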